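\documentclass[twoside,11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mloc}{\mathcal{M}_K^{\mathrm{loc}}}
\newcommand{\risk}{\mathfrak{M}}
\newcommand{\risksg}{\mathfrak{M}_{\mathrm{sg}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\begin{center}
{\LARGE A short proof of the minimax rate for robust mean estimation under star-shaped constraints}

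\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A mean lies in a star-shaped set $K\subseteq\RR^n$ of diameter $d$. It is observed $N$ times in Gaussian noise of level $\sigma$, and an adversary replaces a fraction $\epsilon\le 1/2-\kappa$ of the observations. Prasadan and Neykov proved that the minimax squared $\ell_2$ risk is of order $\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2$, where
\[
\eta^*=\sup\Big\{\eta\ge0:\ \frac{N\eta^2}{\sigma^2}\le\log\Mloc(\eta,c)\Big\}
\]
and $\log\Mloc$ is the local entropy of $K$. We give a short, self-contained proof. In place of their pruned tree we take one net at each dyadic scale, with no relation between the nets. Each point is penalized by the largest scale at which a net point near it loses a majority vote, and the estimator minimizes this penalty. Its analysis consists of a triangle inequality, a Chernoff bound and a union bound. The estimator uses none of $\sigma$, $\epsilon$, $\kappa$, and the proof is the same for bounded and unbounded $K$. Replacing the votes by clipped averages gives the sub-Gaussian results of Prasadan and Neykov, now without knowledge of $\epsilon$.
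\end{abstract}

\tableofcontents

\section{Introduction}

The accuracy with which a constrained mean can be recovered from corrupted data depends on the local size of the constraint set and on the number of outliers. \citet{PN} determined this dependence, up to constants, for every star-shaped constraint. Their answer takes one line to state, but its proof is long. The purpose of this paper is to prove it briefly and at full strength. We begin with the model.

Let $K\subseteq\RR^n$ be a known star-shaped set with diameter $d\in[0,\infty]$. The clean sample is $\tilde X_i=\mu+\xi_i$, $i=1,\dots,N$, where $\mu\in K$ and the $\xi_i$ are i.i.d.\ $\cN(0,\sigma^2\II_n)$. An adversary $\cC$, who knows $\mu$, the clean sample and the estimator, changes at most $\epsilon N$ of the points.\footnote{The adversary may use auxiliary randomness. This does not affect the supremum in \eqref{eq:risk}, because the risk against a randomized adversary is an average of risks against deterministic ones.} We see only the resulting points $X=(X_1,\dots,X_N)$. The minimax risk is
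\begin{equation}\label{eq:risk}
\risk=\inf_{\hat\mu}\ \sup_{\mu\in K}\ \sup_{\cC}\ \EE\|\hat\mu(X)-\mu\|^2 .
\end{equation}
We write $\risksg$ for the same quantity with a further supremum over all sub-Gaussian noise distributions with parameter $\sigma$.

The main theorem of \citet[Theorem 3.10]{PN} says that if $K$ is bounded and $\epsilon\le1/2-\kappa$, then $\risk$ is of order $\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2$, with constants depending on $\kappa$. Moreover, the estimator attaining this rate needs to know neither $\sigma$ nor $\epsilon$. We prove this as Theorem \ref{thm:gaussian}, with explicit constants.

The original estimator descends an infinite tree of local packings, holding a tournament at every level. The tree has to be pruned so that its levels remain packings, and the error has to be followed along the random path down to a stopping level. Our observation is that no path is needed. To decide between two points at distance of order $r$, it is enough to compare their neighbors in an $r$-net. We therefore run all such comparisons, at all dyadic scales $r$, at once. Let $T(x)$ be the largest scale at which a net point near $x$ loses. Since every comparison has a loser,
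\[
\|x-y\|\le16\max\big(T(x),T(y)\big)\qquad\text{for all }x,y\in K .
\]
A minimizer of $T$ is thus within $16\,T(\mu)$ of the truth. The comparisons that determine $T(\mu)$ form a nonrandom list, and at each scale the local entropy is exactly what bounds the length of that list. A union bound finishes the proof.

The same argument covers the extensions in \citet{PN}. For sub-Gaussian noise only the comparison changes: one clipped average replaces both the local central limit theorem and the trimmed mean theorem used there. For unbounded $K$ nothing changes, whereas the original proof adds a localization stage that needs both $\sigma$ and $\epsilon$. Table \ref{table} lists the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{The results proved here. Each holds for every $N\ge1$ and every star-shaped $K$, bounded or not. No estimator uses $\epsilon$. The Gaussian constants depend on $\kappa$.}
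\label{table}
\medskip
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Noise} & \textbf{Corruption} & \textbf{Estimator uses} & \textbf{Risk}\\
\hline
Gaussian & $\epsilon\le\frac12-\kappa$ & $K$ & $\asymp\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2$\\
\hline
Symmetric sub-Gaussian & $\epsilon\le\frac18$ & $K$, $\sigma$ & $\lesssim\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2$\\
\hline
Known sub-Gaussian & $\epsilon\le\frac18$ & $K$, $\sigma$, noise law & $\lesssim\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2$\\
\hline
Unknown sub-Gaussian & $\epsilon\le\frac18$ & $K$, $\sigma$ & $\asymp\max(\eta^{*2},\sigma^2\epsilon^2\log\frac1\epsilon)\wedge d^2$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Literature}

The tree method originates with \citet{Neykov}, who treated convex $K$ without corruption. It has since been carried to heavy-tailed noise by \citet{PPN}, to corruption rates approaching $1/2$ by \citet{PengNeykov}, and to regression by \citet{LiNeykov}. Every proof of the main theorem that we know of uses the tree. \citet{Hammami} obtains sharp rates for balls and subspaces without it, also for anisotropic noise, but his upper bound for general sets uses a global net and can lose a logarithmic factor.

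Building estimators from pairwise tests, and analyzing them through local entropy, is due to \citet{LeCam} and \citet{Birge83}. Our penalty $T$ is a multiscale relative of the criterion defining the T-estimators of \citet{Birge06}. The simplest earlier arguments of this type use a single net. \citet[Appendix C]{Compton} give a recent account of the single-net tournament, and \citet[Appendix A]{PZ} recover the uncorrupted Gaussian rate by least squares on a single net. Such a net must be tuned to the rate, which here depends on the unknown $\sigma$ and $\epsilon$. One must also count its points in balls much larger than its mesh, which the local entropy does only after iteration. Tying the mesh to the distance between the two competitors removes both steps. Minimizing $T$ amounts to finding a point that is consistent with all tests down to the finest possible scale, and this principle is that of \citet{Lepski}.

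Several ingredients are borrowed. The majority test, the symmetrization of known noise, and the contraction argument in Lemma \ref{lem:star} are from \citet{PN}; see \citet{CGR16} for related robust tests. Clipped tests go back to \citet{Huber}, and tuning the truncation to the desired accuracy is familiar from \citet{Catoni}. Lemma \ref{lem:entropy} uses the standard $\chi^2$ alternative to Fano's inequality \citep[Chapter 2]{Tsybakov}. Lemma \ref{lem:coupling} is an adversarial form of the two-point bound of \citet{CGR18}. Proofs of such bounds by maximal coupling appear in \citet{PengNeykov} and in \citet[Section 5]{Hammami}, who also uses Markov's inequality as we do. The rare-atom example in Lemma \ref{lem:sglower} follows \citet{LM} and \citet{PN}. What we contribute is the penalty $T$ with its analysis, and the short testing bounds that go with it.

\subsection{Notation and Definitions}

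The norm $\|\cdot\|$ is Euclidean, $B(\nu,r)$ is the closed ball, $\overline K$ is the closure of $K$, and $\Phi$ is the standard normal distribution function. We write $\vee$ and $\wedge$ for maximum and minimum, and $x_+=x\vee0$. We read $\epsilon^2\log(1/\epsilon)$ as $0$ when $\epsilon=0$. A centered random vector $\xi$ is sub-Gaussian with parameter $\sigma$ if $\EE e^{\lambda\langle\xi,w\rangle}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\RR$ and all unit vectors $w$. In that case $\langle\xi,w\rangle$ has variance at most $\sigma^2$, and it exceeds $x\ge0$ with probability at most $e^{-x^2/(2\sigma^2)}$.

\begin{definition}[Local Metric Entropy]
An $r$-packing is a set whose points are at pairwise distances greater than $r$. The number $\Mloc(\eta,c)$ is the largest size of an $(\eta/c)$-packing contained in $B(\nu,\eta)\cap K$ for some $\nu\in K$. Its logarithm is the local entropy.
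\end{definition}

\begin{definition}[Star-Shaped Sets]
The set $K$ is star-shaped if there is a point $k^*\in K$ such that, for each $\alpha\in[0,1]$, the contraction $x\mapsto k^*+\alpha(x-k^*)$ maps $K$ into itself.
\end{definition}

Throughout, $c\ge20$ is an arbitrary fixed constant, and the constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$ depend at most on $c$. Comparing volumes gives $\Mloc(\eta,c)\le(1+2c)^n$, so the quantities
\begin{equation}\label{eq:etastar}
\eta^*=\sup\Big\{\eta\ge0:\ \frac{N\eta^2}{\sigma^2}\le\log\Mloc(\eta,c)\Big\},
\qquad H=\frac{N\eta^{*2}}{\sigma^2}
\end{equation}
are finite. The shape of $K$ enters our proofs only through the following lemma.

\begin{lemma}\label{lem:star}
Let $K$ be star-shaped.
\begin{enumerate}[(i)]
\item For every $\Delta\in[0,d/2]$ with $\Delta<\infty$, there are two points of $K$ at distance exactly $\Delta$.
\item $\Mloc(\eta,c)\ge e^H$ for $0<\eta<\eta^*$, and $\Mloc(\eta,c)\le e^H$ for $\eta>\eta^*$.
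\end{enumerate}
\end{lemma}

\begin{proof}
For (i), contract a pair of points at distance at least $\Delta$. For (ii), contraction by $\alpha\in(0,1]$ turns a packing counted by $\Mloc(\eta,c)$ into one counted by $\Mloc(\alpha\eta,c)$. Hence $\Mloc(\cdot,c)$ is non-increasing on $(0,\infty)$. If $0<\eta<\eta^*$, it follows that $\log\Mloc(\eta,c)\ge Nt^2/\sigma^2$ for every $t\ge\eta$ in the set appearing in \eqref{eq:etastar}. If $\eta>\eta^*$, it follows that $\log\Mloc(\eta,c)<Nt^2/\sigma^2$ for every $t\in(\eta^*,\eta]$. In both cases let $t\to\eta^*$.
\end{proof}

\subsection{Organization}

Section \ref{sec:lower} states the lower bounds, which are proved in Appendix \ref{app:lower}. Section \ref{sec:upper} defines the estimator and proves the Gaussian upper bound. The main theorem needs only Lemmas \ref{lem:star} and \ref{lem:entropy}--\ref{lem:gausslower}, Section \ref{sec:upper}, and a routine measurability check in Appendix \ref{app:upper}. Section \ref{sec:subg} treats sub-Gaussian noise, with proofs in Appendix \ref{app:subg}. Section \ref{sec:unbounded} discusses unbounded sets and sparse means, and Section \ref{sec:discussion} concludes.

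\section{Lower Bounds}\label{sec:lower}

The first bound holds even if the adversary does nothing. We prove it by a second moment argument, which works as soon as a packing has two points. Small entropy therefore needs no separate treatment.

\begin{lemma}\label{lem:entropy}
For every $\epsilon\ge0$, we have $\risksg\ge\risk\ge\eta^{*2}/(80c^2)$.
\end{lemma}

Both corruption terms come from a single coupling statement. It places no restriction on the size of $\epsilon$ relative to $N$.

\begin{lemma}\label{lem:coupling}
Let $P_0,P_1$ be distributions on $\RR^n$ with means $\mu_0,\mu_1$ and total variation distance at most $\epsilon/2$. For every estimator there are $j\in\{0,1\}$ and an adversary such that, when the clean sample is drawn from $P_j$,
\[
\EE\|\hat\mu(X)-\mu_j\|^2\ge\tfrac18\|\mu_0-\mu_1\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:gausslower}
For every $\epsilon\in[0,1/2)$, we have $\risk\ge(\sigma^2\epsilon^2\wedge d^2)/32$.
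\end{lemma}

\subsection{Lower Bound for Unknown Sub-Gaussian Noise}

When the noise law is free, the mean can be moved further by a rare and distant atom, which the adversary then removes.

\begin{lemma}\label{lem:sglower}
For every $\epsilon\in[0,1/2)$, we have $\risksg\ge\big(\sigma^2\epsilon^2\log(1/\epsilon)\wedge d^2\big)/128$.
\end{lemma}

\section{Upper Bound with Gaussian Noise}\label{sec:upper}

We first fix the nets, then define the estimator, and finally bound its risk. Gaussianity is used only in Lemma \ref{lem:test} and the results that invoke it, so the rest can be reused in Section \ref{sec:subg}.

\subsection{Choosing a Net at Every Scale}

A \emph{scale} is a number $r=2^j$ with $j\in\mathbb Z$. For each scale, fix an $r$-packing $S_r\subseteq K$ that is maximal under inclusion. The nets at different scales need not be related in any way. Each $S_r$ has finitely many points in every ball, so it is countable. By maximality, every point of $K$, and hence of $\overline K$, is within distance $r$ of a point of $S_r$.

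\subsection{The Robust Estimator}

For each scale $r$, let $\psi_r\colon\RR\to\RR$ be an odd, non-decreasing, bounded function, called the \emph{score}. For Gaussian noise we take $\psi_r=\sign$ at every scale.

\begin{definition}\label{def:match}
A \emph{match at scale $r$} is an ordered pair $(u,v)$ of points of $S_r$ with $6r\le\|u-v\|\le18r$. Put
\[
w=\frac{v-u}{\|v-u\|},\qquad Y_i=\Big\langle X_i-\frac{u+v}{2},\,w\Big\rangle .
\]
We say that \emph{$u$ loses to $v$} if $\sum_{i=1}^N\psi_r(Y_i)\ge0$.
\end{definition}

With the sign score this is a majority vote, in which each observation votes for the nearer of $u$ and $v$. Exchanging $u$ and $v$ negates every $Y_i$, so at least one of the two loses to the other. Define
\[
T(x)=\sup\big\{r:\ \|x-u\|<2r\text{ for some $u$ that loses a match at scale $r$}\big\}\in[0,\infty],
\]
with $\sup\varnothing=0$. Our estimator is
\begin{equation}\label{eq:estimator}
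\hat\mu\in\operatorname*{argmin}_{x\in\overline K}\,T(x).
\end{equation}

\begin{lemma}[Tournament Lemma]\label{lem:tournament}
Whatever the data, all $x,y\in\overline K$ satisfy $\|x-y\|\le16\,(T(x)\vee T(y))$. The minimum in \eqref{eq:estimator} is attained, and $\|\hat\mu-\mu\|\le16\,T(\mu)$ for every $\mu\in K$.
\end{lemma}

\begin{proof}
Given $x\ne y$, let $r$ be the scale with $8r\le\|x-y\|<16r$. Choose $u,v\in S_r$ within distance $r$ of $x$ and $y$, respectively. Then $6r\le\|u-v\|\le18r$, so one of $u,v$ loses to the other. Hence $T(x)\vee T(y)\ge r$, which is the first claim.

For $0\le t<\infty$, the set $\{T>t\}$ is a union of open balls. Thus $\{x\in\overline K:T(x)\le t\}$ is closed. By the first claim it is also bounded, hence compact, and so the minimum is attained. (If $T\equiv\infty$ on $\overline K$, every point is a minimizer.) The last claim follows from the first, since $T(\hat\mu)\le T(\mu)$.
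\end{proof}

Ties in \eqref{eq:estimator} may be broken by any measurable rule; Appendix \ref{app:upper} checks that one exists.

\subsection{Bounding the Error of the Estimator}

It remains to show that $T(\mu)$ is small. For this we need net points near $\mu$ to lose rarely.

\begin{definition}\label{def:reliable}
Let $a\in(0,1]$ and $\rho\ge0$. The scores are \emph{$(a,\rho)$-reliable} if
\[
\PP(u\text{ loses to }v)\le\exp(-aNr^2/\sigma^2)
\]
for every $\mu\in K$, every adversary, every scale $r\ge\rho$, and every match $(u,v)$ at scale $r$ with $\|\mu-u\|<2r$.
\end{definition}

The adversary can be removed from this question at once. In such a match, put $Z_i=\langle\xi_i,w\rangle$. An uncorrupted observation has
\[
Y_i=Z_i+\langle\mu-u,w\rangle-\tfrac12\|v-u\|\le Z_i+2r-3r=Z_i-r .
\]
Each corrupted observation raises the sum of scores by at most $2\|\psi_r\|_\infty$. Since $\psi_r$ is non-decreasing,
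\begin{equation}\label{eq:clean}
u\text{ loses to }v\quad\Longrightarrow\quad\sum_{i=1}^N\psi_r(Z_i-r)\ge-2\epsilon N\|\psi_r\|_\infty .
\end{equation}
The event on the right involves only the i.i.d.\ variables $Z_i$.

\begin{lemma}[Testing Lemma]\label{lem:test}
If the noise is Gaussian and $\epsilon\le1/2-\kappa$, the sign scores are $(\kappa/4,\,8\sigma\epsilon/\kappa)$-reliable.
\end{lemma}

\begin{proof}
Put $t=r/\sigma$, $p=\Phi(-t)<1/2$ and $q=1/2-\epsilon\ge\kappa$. The number $W$ of indices with $Z_i>r$ is $\mathrm{Bin}(N,p)$, and the sum in \eqref{eq:clean} equals $2W-N$ almost surely. So a loss forces $W\ge qN$. The variable $\big(\frac{1-p}{p}\big)^W$ has mean $(2(1-p))^N$, and Markov's inequality gives
\[
\PP(W\ge qN)\le\Big[2(1-p)\Big(\frac{p}{1-p}\Big)^{q}\Big]^N
=\Big[\big(4p(1-p)\big)^{q}\,\big(2(1-p)\big)^{2\epsilon}\Big]^N .
\]
We use two classical bounds. First, $2(1-p)=2\Phi(t)\le1+t\le e^t$. Second, the square $[-t,t]^2$ contains the disc of radius $t$. Comparing their standard Gaussian measures gives $(1-2p)^2\ge1-e^{-t^2/2}$, that is, $4p(1-p)\le e^{-t^2/2}$. Therefore
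\[
\PP(W\ge qN)\le\exp\big(-N(\kappa t^2/2-2\epsilon t)\big),
\]
which is at most $\exp(-\kappa Nt^2/4)$ when $t\ge8\epsilon/\kappa$.
\end{proof}

\begin{theorem}\label{thm:error}
If the scores are $(a,\rho)$-reliable, then for every $\mu\in K$ and every adversary,
\[
\EE\|\hat\mu-\mu\|^2\le\big[256\,(\rho^2+7\eta^{*2}/a)\big]\wedge d^2 .
\]
\end{theorem}

\begin{proof}
The bound $d^2$ holds because $\hat\mu\in\overline K$. Let $r_0=\rho\vee(2\eta^*/\sqrt a)$ and $b=aN/(2\sigma^2)$. Let $E_r$ be the event that some $u$ with $\|\mu-u\|<2r$ loses a match at scale $r$. By the definition of $T$,
\[
T(\mu)^2\le r_0^2+\sum_{r>r_0}r^2\,\ind(E_r),
\]
where the sum runs over scales.

Fix a scale $r>r_0$. Both points of any match relevant to $E_r$ lie in $S_r\cap B(\mu,20r)$. Since $c\ge20$, this set is a $(20r/c)$-packing. Since $20r>\eta^*$, Lemma \ref{lem:star}(ii) shows that it has at most $e^H$ points. So there are at most $e^H(e^H-1)\le He^{2H}$ relevant matches. Each is lost with probability at most $e^{-2br^2}$, and $r>2\eta^*/\sqrt a$ gives $2H\le br^2$. A union bound yields $\PP(E_r)\le He^{-br^2}$.

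The intervals $(r^2/4,r^2]$ are disjoint for distinct scales $r$. Hence
\[
\sum_{r>r_0}r^2\,\PP(E_r)\le\frac{4H}{3}\sum_{r}\int_{r^2/4}^{r^2}e^{-bx}\,dx=\frac{4H}{3b}=\frac{8\eta^{*2}}{3a}.
\]
Thus $\EE\,T(\mu)^2\le\rho^2+7\eta^{*2}/a$, and Lemma \ref{lem:tournament} completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Gaussian Minimax Rate]\label{thm:gaussian}
Let $K$ be star-shaped, $c\ge20$, $\kappa\in(0,1/2]$ and $0\le\epsilon\le1/2-\kappa$. Put $R=\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2$. Under Gaussian noise, the estimator \eqref{eq:estimator} with sign scores satisfies
\[
\frac{R}{80c^2}\ \le\ \risk\ \le\ \sup_{\mu\in K}\sup_{\cC}\EE\|\hat\mu-\mu\|^2\ \le\ \frac{2\cdot10^4}{\kappa^2}\,R .
\]
This estimator does not depend on $\sigma$, $\epsilon$ or $\kappa$.
\end{theorem}

\begin{proof}
The lower bound combines Lemmas \ref{lem:entropy} and \ref{lem:gausslower}. By Lemma \ref{lem:test} and Theorem \ref{thm:error}, the risk of $\hat\mu$ is at most $d^2$ and at most $256\,(64\sigma^2\epsilon^2/\kappa^2+28\eta^{*2}/\kappa)$. Finally, $28/\kappa\le14/\kappa^2$ and $256\cdot78<2\cdot10^4$.
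\end{proof}

\begin{remark}\label{rem:breakdown}
\citet{PengNeykov} found the rate uniformly over $\epsilon<1/2$. It is
\[
\max\Big(\delta^{*2},\ \sigma^2\epsilon^2\log\frac{e}{1-2\epsilon}\Big)\wedge d^2,
\]
where $\delta^*$ is defined as in \eqref{eq:etastar} with $\sigma^2/(1-2\epsilon)$ in place of $\sigma^2$. They ask what happens when $\sigma$ is unknown. The estimator of Theorem \ref{thm:gaussian} attains this rate without knowing $\sigma$ or $\epsilon$. The proof needs one further binomial bound and is given in Appendix \ref{app:upper}. We do not reprove their lower bound.
\end{remark}

\section{Sub-Gaussian Noise}\label{sec:subg}

Now let the noise be sub-Gaussian with a known parameter $\sigma$. The median of a projection may then be far from its mean, or poorly determined, so we replace the sign by the clipped score
\begin{equation}\label{eq:clip}
\psi_r(y)=(-\tau_r)\vee(y\wedge\tau_r),\qquad\tau_r=r+s_r,
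\end{equation}
for some $s_r\ge0$. Because the clipping level grows with $r$, one test serves for both small and large values of $r/\sigma$. The nets, the estimator and Theorem \ref{thm:error} are unchanged.

\begin{lemma}[Clipped Testing Lemma]\label{lem:cliptest}
Let $\epsilon\le1/8$. Suppose that for every scale $r\ge\rho$ and every unit vector $w$,
\[
\text{(a)}\quad\EE\,\psi_r(\langle\xi_1,w\rangle-r)\le-\tfrac34r,
\qquad\qquad\text{(b)}\quad8\epsilon s_r\le r .
\]
Then the scores \eqref{eq:clip} are $(1/64,\rho)$-reliable.
\end{lemma}

Condition (a) limits the bias caused by clipping, and (b) limits the influence of the outliers. The two noise models below differ only in how large $s_r$ must be for (a) to hold.

\subsection{Symmetric or Known Noise}

If $\xi_1$ and $-\xi_1$ have the same law, $s_r$ can be taken of order $\sigma$.

\begin{theorem}\label{thm:symmetric}
Let $\epsilon\le1/8$ and let the noise be symmetric. The estimator \eqref{eq:estimator} with scores \eqref{eq:clip} and $s_r=2\sigma$ satisfies
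\[
\sup_{\mu\in K}\sup_{\cC}\EE\|\hat\mu-\mu\|^2\lesssim\max(\eta^{*2},\sigma^2\epsilon^2)\wedge d^2 .
\]
If the noise law is known but not symmetric, the same bound is attained by an estimator that does not depend on $\epsilon$.
\end{theorem}

\subsection{Unknown Noise}

Without symmetry, the clipped tail must be small compared with $r$. We take
\begin{equation}\label{eq:sr}
s_r=\sigma\sqrt{2\log\big(1\vee(6\sigma/r)\big)} .
\end{equation}
This depends on the scale being tested and not on $\epsilon$. The resulting estimator therefore adapts to $\epsilon$, a problem left open in \citet[Section 6]{PN}.

\begin{theorem}[Sub-Gaussian Minimax Rate]\label{thm:subg}
For $\epsilon\le1/8$,
\[
\risksg\asymp\max\big(\eta^{*2},\sigma^2\epsilon^2\log(1/\epsilon)\big)\wedge d^2 .
\]
The rate is attained by the estimator \eqref{eq:estimator} with scores given by \eqref{eq:clip} and \eqref{eq:sr}.
\end{theorem}

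\section{Unbounded Sets}\label{sec:unbounded}

No step above assumes that $K$ is bounded or closed. The nets are locally finite, Lemma \ref{lem:tournament} produces its own compact sets, and the sum in Theorem \ref{thm:error} converges over all scales. Setting $d=\infty$ in Theorems \ref{thm:gaussian}, \ref{thm:symmetric} and \ref{thm:subg} therefore gives the unbounded rates of \citet[Theorems 5.10 and 5.12]{PN}. Their estimators for this case use both $\sigma$ and $\epsilon$. Ours never use $\epsilon$, and under Gaussian noise they do not use $\sigma$.

\subsection{Example: Sparse Means}

Let $K$ consist of the vectors with at most $s$ nonzero coordinates, where $1\le s\le n/8$. This is a union of $\binom ns$ subspaces of dimension $s$, so comparing volumes in each gives $\Mloc(\eta,c)\le\binom ns(1+2c)^s$. In the other direction, the sparse Varshamov--Gilbert lemma \citep[Lemma 4.14]{RH} provides $M$ binary vectors with $s$ ones each, at pairwise Hamming distances at least $s/2$, with $\log M\ge\frac s8\log(1+\frac n{2s})$. Multiplied by $\eta/\sqrt s$, they form an $(\eta/c)$-packing in $B(0,\eta)\cap K$. Hence $\eta^{*2}\asymp\sigma^2s\log(en/s)/N$. For Gaussian noise and fixed $\kappa$ we recover the rate
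\[
\max\Big(\frac{\sigma^2s\log(en/s)}{N},\ \sigma^2\epsilon^2\Big)
\]
of \citet[Section 5]{PN}, with $\sigma$ and $\epsilon$ unknown.

\section{Discussion and Future Work}\label{sec:discussion}

The upper bound separates into a deterministic inequality, a count of nearby net points, and a one-dimensional tail estimate. Only the last of these involves the noise or the adversary. It would be natural to try the same separation for heavy-tailed noise and for regression, where the tree is currently used. In the heavy-tailed case the tests cannot be expected to have Gaussian tails at large scales, so the sum in Theorem \ref{thm:error} would need a different treatment there.

Like the original, our estimator is not computationally practical, and we have not tried to optimize constants. The sub-Gaussian results still require $\sigma$ and are proved only for $\epsilon\le1/8$.

\appendix

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

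\begin{proof}[Proof of Lemma \ref{lem:entropy}]
The first inequality holds because $\cN(0,\sigma^2\II_n)$ is sub-Gaussian with parameter $\sigma$. For the second, assume $\eta^*>0$ and put $\eta=\eta^*/2$. By Lemma \ref{lem:star}(ii), some set $B(\nu,\eta)\cap K$ contains an $(\eta/c)$-packing $\nu_1,\dots,\nu_M$ with $M\ge e^H>1$. In particular $M\ge2$.

Let the adversary do nothing, and write $\PP_x$ for the law of the sample when the mean is $x$. For any estimator, the events $A_j=\{\|\hat\mu-\nu_j\|\le\eta/(2c)\}$ are disjoint, so $\PP_\nu(A_j)\le1/M$ for some $j$. The Gaussian likelihood ratio $L=d\PP_{\nu_j}/d\PP_\nu$ satisfies
\[
\EE_\nu L^2=\exp\big(N\|\nu_j-\nu\|^2/\sigma^2\big)\le e^{H/4}\le M^{1/4}.
\]
By Cauchy--Schwarz,
\[
\PP_{\nu_j}(A_j)\le\big(\PP_\nu(A_j)\,\EE_\nu L^2\big)^{1/2}\le M^{-3/8}\le2^{-3/8}<\tfrac45 .
\]
The risk at $\nu_j$ is therefore at least $\frac15\big(\frac{\eta}{2c}\big)^2=\frac{\eta^{*2}}{80c^2}$.
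\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
We may assume $\epsilon>0$. By maximal coupling, there are i.i.d.\ pairs $(U_i,V_i)$ with $U_i\sim P_0$, $V_i\sim P_1$ and $\PP(U_i\ne V_i)\le\epsilon/2$. Let $G$ be the event that $U_i\ne V_i$ for at most $\epsilon N$ indices. By Markov's inequality, $\PP(G)\ge1/2$.

Under $P_0$ the clean sample is $U$, and the adversary does nothing. Under $P_1$ the clean sample is $V$. The adversary draws $U$ from its conditional law given $V$, and outputs $U$ if $G$ occurs and $V$ otherwise. The two risks add up to at least
\[
\EE\Big[\ind(G)\big(\|\hat\mu(U)-\mu_0\|^2+\|\hat\mu(U)-\mu_1\|^2\big)\Big]\ge\tfrac12\cdot\tfrac12\|\mu_0-\mu_1\|^2 ,
\]
so one of them is at least $\|\mu_0-\mu_1\|^2/8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gausslower}]
By Lemma \ref{lem:star}(i), there are $\mu_0,\mu_1\in K$ at distance $\Delta=(\sigma\epsilon\wedge d)/2$. The total variation distance between $\cN(\mu_0,\sigma^2\II_n)$ and $\cN(\mu_1,\sigma^2\II_n)$ is $2\Phi(\frac{\Delta}{2\sigma})-1\le\frac{\Delta}{2\sigma}\le\frac\epsilon2$. Apply Lemma \ref{lem:coupling}.
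\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sglower}]
Assume $\epsilon>0$. Put $p=\epsilon/2$ and $\ell=\log(1/p)$, and let $\beta$ be a Bernoulli variable with mean $p$. We claim that
\begin{equation}\label{eq:bernoulli}
\EE e^{\lambda(\beta-p)}\le e^{2\lambda^2/\ell}\qquad\text{for all }\lambda\in\RR .
\end{equation}
If $|\lambda|\ge\ell/2$, the left side is at most $e^{|\lambda|}\le e^{2\lambda^2/\ell}$. If $|\lambda|\le\ell/2$, the inequality $e^x\le1+x+\frac12x^2e^{|x|}$ bounds it by $1+\frac12\lambda^2pe^{\ell/2}=1+\frac12\lambda^2e^{-\ell/2}\le1+\lambda^2/\ell$. This proves \eqref{eq:bernoulli}.

By Lemma \ref{lem:star}(i), there are $\mu_0,\mu_1\in K$ at distance $\Delta=\frac14\big(\sigma\epsilon\sqrt{\log(1/\epsilon)}\wedge d\big)$. Let $P_0$ be the point mass at $\mu_0$, and let $P_1$ be the law of $\mu_0+\beta(\mu_1-\mu_0)/p$. Then $P_1$ has mean $\mu_1$ and noise $(\beta-p)(\mu_1-\mu_0)/p$. Since $\Delta^2/p^2\le\sigma^2\ell/4$, \eqref{eq:bernoulli} shows that this noise is sub-Gaussian with parameter $\sigma$. So is the zero noise of $P_0$. The total variation distance between $P_0$ and $P_1$ is at most $p=\epsilon/2$, and Lemma \ref{lem:coupling} gives $\risksg\ge\Delta^2/8$.
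\end{proof}

\section{Proofs for Section \ref{sec:upper}}\label{app:upper}

\begin{proof}[Measurability of the estimator]
We use the selection theorem of \citet{KRN}. It states that if $F(X)$ is a nonempty closed subset of $\RR^n$ for each $X$, and $\{X:F(X)\cap O\ne\varnothing\}$ is Borel for every open $O$, then there is a Borel map $f$ with $f(X)\in F(X)$. Let $F(X)$ be the set of minimizers in \eqref{eq:estimator}, which is nonempty and closed by the proof of Lemma \ref{lem:tournament}.

There are countably many matches, and the outcome of each is a Borel function of $X$. For a nonempty compact $A\subseteq\overline K$ and $t\ge0$, we have $\min_AT>t$ exactly when $A$ is covered by finitely many open balls $\{x:\|x-u\|<2r\}$ with $u$ a loser at a scale $r>t$. This is a countable union of Borel events. Hence $\min_AT$ is Borel, and so is $\min_{\overline K}T$, because $\overline K$ is a countable union of compact sets. Now $F(X)$ meets $A$ exactly when these two minima agree. Since $O\cap\overline K$ is a countable union of compact sets, the selection theorem applies.
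\end{proof}

\begin{proof}[Proof of the upper bound in Remark \ref{rem:breakdown}]
Keep the notation of the proof of Lemma \ref{lem:test}. We claim that $\PP(W\ge qN)\le e^{-qNt^2/4}$ whenever $t\ge32\epsilon\sqrt{\log(e/q)}$. If $\epsilon\le1/4$, this is what that proof gives with $\kappa=q\ge1/4$. If $\epsilon>1/4$, then $t^2\ge4\log(e/q)$. The binomial Chernoff bound and $p\le e^{-t^2/2}$ then give
\[
\PP(W\ge qN)\le(ep/q)^{qN}\le e^{-qNt^2/4}.
\]
Put $\tilde\sigma^2=\sigma^2/(2q)$. We have shown that Definition \ref{def:reliable} holds with $\tilde\sigma$ in place of $\sigma$, with $a=1/8$ and $\rho=32\sigma\epsilon\sqrt{\log(e/q)}$. In Theorem \ref{thm:error}, $\sigma$ enters only through that definition and through \eqref{eq:etastar}. Applying the theorem with $\tilde\sigma$ bounds the risk by $[256(\rho^2+56\delta^{*2})]\wedge d^2$. Finally, $\log(e/q)\le2\log\frac{e}{1-2\epsilon}$.
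\end{proof}

\section{Proofs for Section \ref{sec:subg}}\label{app:subg}

Throughout, $Z=\langle\xi_1,w\rangle$ for a unit vector $w$.

\begin{proof}[Proof of Lemma \ref{lem:cliptest}]
Put $f(z)=\psi_r(z-r)$. By (b) and $\epsilon\le1/8$, we have $2\epsilon\tau_r\le r/2$. By \eqref{eq:clean} and (a), a loss therefore forces
\[
\sum_{i=1}^N\big(f(Z_i)-\EE f(Z)\big)\ge Nr/4 .
\]
Let $Z'$ be an independent copy of $Z$. Jensen's inequality, the symmetry of $f(Z)-f(Z')$, and the fact that $f$ is $1$-Lipschitz give
\[
\EE e^{\lambda(f(Z)-\EE f(Z))}\le\EE\cosh\big(\lambda(f(Z)-f(Z'))\big)\le\EE\cosh\big(\lambda(Z-Z')\big)\le e^{\lambda^2\sigma^2}.
\]
So for $\lambda>0$ the probability of a loss is at most $\exp(N\lambda^2\sigma^2-\lambda Nr/4)$. Taking $\lambda=r/(8\sigma^2)$ gives $\exp(-Nr^2/(64\sigma^2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Condition (b) of Lemma \ref{lem:cliptest} holds for $r\ge16\sigma\epsilon$. To check (a), note that $\EE\psi_r(Z+r)=-\EE\psi_r(Z-r)$, because $Z$ is symmetric and $\psi_r$ is odd. The difference $\psi_r(z+r)-\psi_r(z-r)$ is always nonnegative, and it equals $2r$ when $|z|\le2\sigma$. By Chebyshev's inequality,
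\[
-2\,\EE\psi_r(Z-r)=\EE\big[\psi_r(Z+r)-\psi_r(Z-r)\big]\ge2r\,\PP(|Z|\le2\sigma)\ge\tfrac32r .
\]
The scores are thus $(1/64,16\sigma\epsilon)$-reliable, and Theorem \ref{thm:error} gives the bound.

If the noise law is known, draw independent copies $\xi_i'$ of the noise and run the estimator on $X_i-\xi_i'$, with $s_r=2\sqrt2\sigma$. All but at most $\epsilon N$ of these points equal $\mu+(\xi_i-\xi_i')$, which is all that \eqref{eq:clean} requires. The new noise is symmetric and sub-Gaussian with parameter $\sqrt2\sigma$. In terms of the original $\sigma$, the scores are therefore $(1/128,16\sqrt2\sigma\epsilon)$-reliable, and Theorem \ref{thm:error} applies again. Averaging over the $\xi_i'$ removes the randomization and, by Jensen's inequality, does not increase the risk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subg}]
The lower bound combines Lemmas \ref{lem:entropy} and \ref{lem:sglower}. For the upper bound, we check the conditions of Lemma \ref{lem:cliptest} with $\rho=12\sigma\epsilon\sqrt{\log(1/\epsilon)}$.

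We have $\psi_r(z-r)\le(z-r)\vee(-\tau_r)=z-r+(-z-s_r)_+$. By \eqref{eq:sr}, $e^{-s_r^2/(2\sigma^2)}\le r/(6\sigma)$, and so
\[
\EE(-Z-s_r)_+\le\int_0^\infty e^{-(s_r+x)^2/(2\sigma^2)}\,dx\le\sqrt{\frac\pi2}\,\sigma\,e^{-s_r^2/(2\sigma^2)}\le\frac r4 .
\]
Since $\EE Z=0$, this proves (a).

Condition (b) is trivial if $\epsilon=0$. Otherwise, $r\ge\rho\ge6\sigma\epsilon$ implies $s_r\le\sigma\sqrt{2\log(1/\epsilon)}$. Hence $8\epsilon s_r\le8\sqrt2\,\sigma\epsilon\sqrt{\log(1/\epsilon)}\le\rho\le r$. The scores are therefore $(1/64,\rho)$-reliable for every sub-Gaussian noise law with parameter $\sigma$, and Theorem \ref{thm:error} completes the proof.
\end{proof}

\end{document}
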